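\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\par\smallskip\noindent$\square$ \textit{#1}}

\title{Rigidity groups via Riesz products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zelada characterized the \textit{rigidity groups} of an adequate family of
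integer sequences in algebraic, spectral, and unitary terms. We give a short,
self-contained proof of this theorem. The spectral measure it calls for is a
Riesz product whose factors are Fej\'er means of a Haar measure. The relevant
Fourier coefficients of this product are given by an exact formula, so no
equidistribution theorem or Diophantine estimate is needed. The proof also
shows that one sequence of times realizes all the rigidity groups of the family.
As an application, we give a short derivation of Zelada's theorem on generic
interpolation between rigidity and mixing.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the \textit{groups of rigidity} introduced by R.~Zelada in
\cite{Z25}. Such a group records the integer combinations of given sequences
$\phi_1,\dots,\phi_\ell$ along which a unitary operator is rigid. The main
theorem of \cite{Z25} determines which groups occur, and shows that one can
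always make the operator mixing along all the remaining combinations. Our aim is
to prove this theorem, in full, by an elementary computation with trigonometric
polynomials.

\subsection{Background and earlier work}

Let $\mu$ be Lebesgue measure on $[0,1]$, and let $\Aut$ be the group of
invertible $\mu$-preserving transformations, with the weak topology. A generic
$T\in\Aut$ is mixing along some sequence \cite{H44} and rigid along another
(see \cite{BdJLR}). St\"epin \cite{St} showed that every convex combination of
these two behaviors also occurs generically.

It is harder to prescribe the behavior along several related sequences, such as
$(n_k)$ and $(n_k^2)$, at the same time. Bergelson, Kasjan, and Lema\'nczyk
\cite{BKL} did this for polynomials and limits along idempotent ultrafilters,
using weighted operators over odometers. Zelada treated ordinary limits, first
for asymptotically linearly independent sequences \cite{Z23} and then for the
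adequate sequences defined below \cite{Z25}. For recent uses of this circle of
results, see \cite{BZ,KSZ}.

\subsection{Rigidity groups and their characterizations}

We write $\T=\R/\Z$ and $e(t)=e^{2\pi it}$. For $a\in\Z^\ell$ we put
$|a|=\max_j|a_j|$, and $\vec e_1,\dots,\vec e_\ell$ is the standard basis.
Increasing sequences are strictly increasing. The Fourier coefficients of a
measure $\rho$ on $\T^\ell$ are $\widehat\rho(a)=\int e(-a\cdot y)\dd\rho(y)$.
Let $\phi=(\phi_1,\dots,\phi_\ell):\N\to\Z^\ell$, and let $G$ be a subgroup of
$\Z^\ell$.

\begin{itemize}
\item The group of eventual linear relations of $\phi$ is
\[
A(\phi)=\{a\in\Z^\ell\mid a\cdot\phi(n)=0\text{ for all large }n\}.
\]
Since $a\cdot\phi(n)$ is an integer, $a\in A(\phi)$ just means that
$a\cdot\phi(n)\to0$.

\item The family $\phi$ is \textbf{adequate} if $|\phi_j(n)|\to\infty$ for each
$j$ and $|a\cdot\phi(n)|\to\infty$ for each $a\notin A(\phi)$.

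\item $G$ is a \textbf{group of rigidity} for $\phi$ if, for some unitary
operator $U$ and some increasing sequence $(n_k)$ in $\N$, it equals
\[
H(U,(n_k))=\{a\in\Z^\ell\mid U^{a\cdot\phi(n_k)}\to\Id\text{ strongly}\}.
\]

\item $\lambda_G$ is the Haar probability measure of the annihilator
$\{y\in\T^\ell\mid e(a\cdot y)=1\text{ for all }a\in G\}$. A character is
trivial on this annihilator exactly when it comes from $G$
\cite[Lemma 2.1.3]{Ru}, so
\begin{equation}\label{eq:haar}
\widehat{\lambda_G}=\one_G.
\end{equation}
\end{itemize}

\begin{thm}[Cf. Theorem 1.8 and Corollary 3.2 in \cite{Z25}]\label{thm:main}
Let $\phi:\N\to\Z^\ell$ be adequate. For a subgroup $G$ of $\Z^\ell$, the
following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is a group of rigidity for $\phi$.
\item[(ii)] $A(\phi)\subseteq G$.
\item[(iii)] For some Borel probability measure $\sigma$ on $\T$ and some
increasing sequence $(n_k)$ in $\N$,
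\begin{equation}\label{eq:iii}
\lim_{k\to\infty}\int_\T\one_E(x)f(\phi(n_k)x)\dd\sigma(x)
=\sigma(E)\int_{\T^\ell}f\dd\lambda_G
\end{equation}
for all measurable $E\subseteq\T$ and all $f\in C(\T^\ell)$.
\item[(iv)] For some $\sigma$ and $(n_k)$ as above, \eqref{eq:iii} holds for
$E=\T$ and all $f\in C(\T^\ell)$.
\item[(iii$'$)] For some unitary operator $U$ on a non-zero Hilbert space and
some increasing $(n_k)$, one has $U^{a\cdot\phi(n_k)}\to\one_G(a)\Id$ weakly
for all $a\in\Z^\ell$.
\item[(iv$'$)] For some unitary operator $U$, some vector $v\neq0$, and some
increasing $(n_k)$, one has
$\langle U^{a\cdot\phi(n_k)}v,v\rangle\to\one_G(a)\|v\|^2$ for all
$a\in\Z^\ell$.
\end{enumerate}
Moreover, a single sequence $(n_k)$, depending only on $\phi$, can be used in
all of these statements and for all $G\supseteq A(\phi)$.
\end{thm}

The last sentence is not in \cite{Z25}; it is a by-product of our proof.

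The substance of the theorem is (ii)$\implies$(iii). The only earlier proof we
know is that of \cite{Z25}, which adapts the method of \cite{Z23}. There
$\sigma$ is the law of a random series whose digits come from discretizations
of $\lambda_G$. The coefficients of the series and the times $n_k$ are chosen
together, by means of a Weyl-type metric equidistribution theorem, to satisfy
five Diophantine and distribution conditions. The past, present, and future
terms of the series are then estimated separately.

We work with densities instead. Let $P$ and $Q$ be trigonometric polynomials,
and suppose that $A(\phi)=\{0\}$. For large $n$, the Fourier coefficients of
$P(x)Q(\phi(n)x)$ consist of disjoint copies of those of $P$, centered at the
points $a\cdot\phi(n)$ and weighted by $\widehat Q(a)$. We iterate this
operation, letting $Q$ run through the Fej\'er means of $\lambda_G$. The only
requirement on $n_k$ is that the copies do not overlap.

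Products of this kind are classical. They originate with F.~Riesz \cite{Ri},
and generalized Riesz products are studied in \cite{HMP}. The closest earlier
use we know is by Grivaux \cite{Gr}, who builds IP-rigid systems from
generalized Riesz products with prescribed coefficients at lacunary sums. What
we add is the observation that multivariate Fej\'er means, evaluated on the
curves $x\mapsto\phi(n_k)x$, give Theorem~\ref{thm:main} directly. As in
\cite{Z25}, we treat independent sequences first. We pass to the general case
by choosing a basis of $\Z^\ell/A(\phi)$, which avoids the intermediate
condition (v) and the change of measure used there.

\subsection{An application of Theorem \ref{thm:main}}

For $\vec\lambda\in[0,1]^\ell$, call $T\in\Aut$
\textbf{$\vec\lambda$-mixing along} $(n_k)$ if, for all $j$ and all measurable
sets $B,C$,
\[
\lim_{k\to\infty}\mu(B\cap T^{-\phi_j(n_k)}C)
=(1-\lambda_j)\mu(B\cap C)+\lambda_j\mu(B)\mu(C).
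\]
Let $\mathcal G_{\vec\lambda}$ be the set of $T\in\Aut$ which are
$\vec\lambda$-mixing along some sequence tending to infinity. The principal
dynamical consequence of Theorem~\ref{thm:main} is the following.

\begin{thm}[Theorem 1.5 in \cite{Z25}]\label{thm:generic}
Let $\phi:\N\to\Z^\ell$, and suppose that $a\cdot\phi(n)$ has a limit in
$\Z\cup\{\pm\infty\}$ for every $a\in\Z^\ell$. The following are equivalent.
\begin{enumerate}
\item[(1)] $\phi$ is adequate, and no element of $A(\phi)$ has a coordinate
equal to $\pm1$.
\item[(2)] $\mathcal G_{\vec\lambda}$ is a dense $G_\delta$ subset of $\Aut$
for every $\vec\lambda\in[0,1]^\ell$.
\item[(3)] There is an increasing sequence in $\N$ along which, for every
$\vec\lambda\in[0,1]^\ell$, some weakly mixing $T_{\vec\lambda}\in\Aut$ is
$\vec\lambda$-mixing.
\end{enumerate}
\end{thm}

The paper is organized as follows. Section~\ref{sec:riesz} constructs the Riesz
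product, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. These two
sections contain the whole proof of the main theorem. Section~\ref{sec:generic}
derives Theorem~\ref{thm:generic}. No result of \cite{BKL,Z23,Z25} is used.

\section{The independent case of (ii)$\implies$(iii) in Theorem
\ref{thm:main}}\label{sec:riesz}

A family $\psi=(\psi_1,\dots,\psi_r):\N\to\Z^r$, $r\geq1$, is
\textbf{asymptotically linearly independent} if $|c\cdot\psi(n)|\to\infty$ for
every non-zero $c\in\Z^r$. For such a family it costs nothing to replace
$\lambda_G$ by an arbitrary probability measure.

\begin{lem}\label{lem:riesz}
Let $\psi:\N\to\Z^r$ be asymptotically linearly independent. There is an
increasing sequence $(n_k)$ in $\N$ such that, for every Borel probability
measure $\rho$ on $\T^r$, some Borel probability measure $\sigma$ on $\T$
satisfies
\[
\lim_{k\to\infty}\widehat\sigma\big(m+a\cdot\psi(n_k)\big)
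=\widehat\sigma(m)\,\widehat\rho(a)
\qquad\text{for all }m\in\Z,\ a\in\Z^r.
\]
\end{lem}

\begin{proof}
\step{Choosing $(n_k)$.} Start with $n_0=M_0=0$. For $k\geq1$, pick
$n_k>n_{k-1}$ so large that
\[
|c\cdot\psi(n_k)|>2M_{k-1}\qquad\text{for all }c\in\Z^r\text{ with }0<|c|\leq2k,
\]
and put $M_k=M_{k-1}+k\sum_i|\psi_i(n_k)|$. Then $M_k$ increases to infinity,
and the integers
\begin{equation}\label{eq:freq}
m+a\cdot\psi(n_k),\qquad |m|\leq M_{k-1},\quad|a|\leq k,
\end{equation}
are pairwise distinct and lie in $[-M_k,M_k]$.

\step{Defining $\sigma$.} Let
$F_k(t)=\frac1k\big|\sum_{s=0}^{k-1}e(st)\big|^2$ be the Fej\'er kernel. The
$k$-th Fej\'er mean of $\rho$ is
\[
Q_k(y)=\int_{\T^r}\prod_{i=1}^rF_k(y_i-z_i)\dd\rho(z)
=\sum_{|a|\leq k}q_k(a)e(a\cdot y),
\qquad q_k(a)=\widehat\rho(a)\prod_{i=1}^r\Big(1-\frac{|a_i|}{k}\Big).
\]
Thus $Q_k\geq0$, $q_k(0)=1$, and $q_k(a)\to\widehat\rho(a)$ for each $a$. Set
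\[
P_0=1,\qquad P_k(x)=P_{k-1}(x)\,Q_k(\psi(n_k)x).
\]
By induction, $P_k$ is a non-negative trigonometric polynomial of degree at
most $M_k$. Expanding the product gives one term for each of the distinct
frequencies \eqref{eq:freq}, so
\begin{equation}\label{eq:key}
\widehat{P_k}\big(m+a\cdot\psi(n_k)\big)=\widehat{P_{k-1}}(m)\,q_k(a)
\qquad(|m|\leq M_{k-1},\ |a|\leq k).
\end{equation}
The case $a=0$ says that $P_k$ and $P_{k-1}$ have the same coefficients on
$[-M_{k-1},M_{k-1}]$. Hence each $P_k(x)\dd x$ is a probability measure, and a
weak$^*$ limit point $\sigma$ of these measures satisfies
\begin{equation}\label{eq:stable}
\widehat\sigma(m)=\widehat{P_k}(m)\qquad\text{whenever }|m|\leq M_k.
\end{equation}

\step{Taking the limit.} Fix $m$ and $a$. As soon as $M_{k-1}\geq|m|$ and
$k\geq|a|$, we may apply \eqref{eq:stable} to both sides of \eqref{eq:key}.
This gives the identity
\[
\widehat\sigma\big(m+a\cdot\psi(n_k)\big)=\widehat\sigma(m)\,q_k(a),
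\]
and the lemma follows on letting $k\to\infty$.
\end{proof}

\begin{rem}\label{rem:strict}
By \eqref{eq:stable}, each Fourier coefficient of $\sigma$ is also the
corresponding coefficient of an absolutely continuous probability measure. So
$|\widehat\sigma(m)|<1$ for $m\neq0$. This is needed only in
Section~\ref{sec:generic}.
\end{rem}

\section{The proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\step{Each of the other statements implies (ii).} Let $a\in A(\phi)$, so that
$a\cdot\phi(n_k)=0$ for large $k$. In (i), this gives $a\in H(U,(n_k))=G$. In
(iii$'$) and (iv$'$), it gives $\one_G(a)=1$. In (iii) and (iv), take $E=\T$
and $f(y)=e(-a\cdot y)$ to get $1=\widehat{\lambda_G}(a)=\one_G(a)$.

\step{(ii) implies (iii) and (iv).} The group $\Z^\ell/A(\phi)$ is finitely
generated and torsion-free, and it is non-zero because
$\vec e_1\notin A(\phi)$. So there is a surjective homomorphism
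$\pi:\Z^\ell\to\Z^r$, $r\geq1$, with kernel $A(\phi)$. Lift the standard basis
of $\Z^r$ to $g_1,\dots,g_r\in\Z^\ell$, and put $\psi_i(n)=g_i\cdot\phi(n)$.
For non-zero $c\in\Z^r$ we have $\sum_ic_ig_i\notin A(\phi)$, so adequacy shows
that $\psi$ is asymptotically linearly independent. For each $a\in\Z^\ell$ we
have $a-\sum_i\pi(a)_ig_i\in A(\phi)$, so
\[
a\cdot\phi(n)=\pi(a)\cdot\psi(n)\qquad\text{for all large }n.
\]
Let $(n_k)$ be given by Lemma~\ref{lem:riesz}; it does not depend on $G$. Let
$\sigma$ be the measure that the lemma provides for $\rho=\lambda_{\pi(G)}$.
By (ii), $\pi(a)\in\pi(G)$ if and only if $a\in G$. Hence, by \eqref{eq:haar},
\begin{equation}\label{eq:fourier}
\lim_{k\to\infty}\widehat\sigma\big(m+a\cdot\phi(n_k)\big)
=\widehat\sigma(m)\,\one_G(a)\qquad(m\in\Z,\ a\in\Z^\ell).
\end{equation}
In other words,
\begin{equation}\label{eq:stablelimit}
\lim_{k\to\infty}\int_\T h(x)f(\phi(n_k)x)\dd\sigma(x)
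=\int_\T h\dd\sigma\int_{\T^\ell}f\dd\lambda_G
\end{equation}
when $h$ and $f$ are characters. The expressions on both sides are bilinear in
$(h,f)$ and bounded by $\|h\|_{L^1(\sigma)}\|f\|_\infty$, and trigonometric
polynomials are dense in $L^1(\sigma)$ and in $C(\T^\ell)$. So
\eqref{eq:stablelimit} holds for all $h\in L^1(\sigma)$ and $f\in C(\T^\ell)$.
Taking $h=\one_E$ proves (iii) and (iv).

\step{(ii) implies (iii$'$), (iv$'$), and (i).} Let $U$ be multiplication by
$e(x)$ on $L^2(\sigma)$. For $u,v\in L^2(\sigma)$, formula
\eqref{eq:stablelimit} with $h=u\overline v$ and $f(y)=e(a\cdot y)$ reads
\[
\langle U^{a\cdot\phi(n_k)}u,v\rangle\to\one_G(a)\langle u,v\rangle.
\]
This proves (iii$'$) and (iv$'$). It also gives
$\|U^{a\cdot\phi(n_k)}v-v\|^2\to2(1-\one_G(a))\|v\|^2$, so that
$H(U,(n_k))=G$.
\end{proof}

\begin{rem}
Theorem 3.1 of \cite{Z25} lists one more equivalent condition, (v), which
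serves there as an intermediate step. It asks for an asymptotically linearly
independent subfamily $\phi'=(\phi_{j_1},\dots,\phi_{j_c})$, an $M\in\N$, and a
homomorphism $\theta:\Z^\ell\to\Z^c$ such that
$Ma\cdot\phi(n)=\theta(a)\cdot\phi'(n)$ for each $a$ and all large $n$, and
such that $G$ is the preimage under $\theta$ of a subgroup of $\Z^c$.

Its equivalence with (ii) is quickly checked. Choose the indices so that the
vectors $\pi(\vec e_{j_i})$ form a basis of $\Q^r$. Let $M$ be the index in
$\Z^r$ of the group they generate, and let $\theta(a)$ be the coordinate vector
of $M\pi(a)$ in this basis. This produces $\phi'$, $M$, and $\theta$. Every
$\theta$ as in (v) has kernel $A(\phi)$, and $G$ is the preimage of a subgroup
exactly when it contains that kernel.
\end{rem}

\section{The proof of Theorem \ref{thm:generic}}\label{sec:generic}

The ideas in this section come from earlier work. The Gaussian systems, the
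groups $G_\xi$, the successive approximations, and the converse implication
follow \cite[Sections 4 and 5]{Z25}. Gluing transformations to interpolate
between rigidity and mixing is the technique of \cite{St,Z23}; see also
\cite{KSZ}. The common sequence in Theorem~\ref{thm:main} lets us dispense with
diagonal arguments and obtain both (2) and (3) from one density lemma.

\subsection{Classical facts and notation}

Let $\mathcal D_N$ be the partition of $[0,1]$ into dyadic intervals of length
$2^{-N}$. We use the following standard facts.

\begin{enumerate}
\item[(F.1)] $\Aut$ is a Polish group whose topology is the weak operator
topology of the Koopman operators \cite[Section 1]{K10}. Thus the sets
\[
V(T_0,N,\epsilon)=\Big\{T\ \Big|\ \sum_{I,J\in\mathcal D_N}
|\mu(I\cap T^{-1}J)-\mu(I\cap T_0^{-1}J)|<\epsilon\Big\},
\]
which decrease with $N$, form a neighborhood base at $T_0$.
\item[(F.2)] The weakly mixing transformations form a dense $G_\delta$ set
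\cite{H44}. The conjugates of any aperiodic transformation form a dense set
\cite[p.~77]{H56}.
\item[(F.3)] Any two non-atomic standard probability spaces are isomorphic
\cite[Theorem 17.41]{K95}.
\item[(F.4)] For each probability measure $\sigma$ on $\T$, there is a
shift-invariant probability measure on $\R^\Z$ under which the coordinates
$X_m$ form a centered Gaussian process with
$\E[X_mX_{m'}]=\operatorname{Re}\widehat\sigma(m'-m)$ \cite[Chapter 8]{CFS}.
\end{enumerate}

Define
\[
\Delta_{N,n}(T,\vec\lambda)=\max_j\sum_{I,J\in\mathcal D_N}
\big|\mu(I\cap T^{-\phi_j(n)}J)-(1-\lambda_j)\mu(I\cap J)-\lambda_j\mu(I)\mu(J)\big|.
\]
This quantity is continuous in $T$, non-decreasing in $N$, and $2$-Lipschitz in
$\vec\lambda$ for the maximum norm. A transformation $T$ is
$\vec\lambda$-mixing along $(n_k)$ if and only if
$\Delta_{N,n_k}(T,\vec\lambda)\to0$ for every $N$.

\subsection{A density lemma}

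\begin{lem}\label{lem:dense}
Assume (1), and let $(n_k)$ be the sequence constructed in
Section~\ref{sec:main}. For every $\vec\lambda\in[0,1]^\ell$ and $N\in\N$, each
non-empty open set $V\subseteq\Aut$ contains a $T$ with
$\Delta_{N,n_k}(T,\vec\lambda)\to0$ as $k\to\infty$.
\end{lem}

\begin{proof}
Shrinking $V$ and enlarging $N$, we may assume that $V=V(T_0,N,\epsilon)$.

\step{The vertices of the cube.} For $\xi\in\{0,1\}^\ell$, let $G_\xi$ be
generated by $A(\phi)$ and the $\vec e_i$ with $\xi_i=0$. If $\xi_j=1$ and
$\vec e_j\in G_\xi$, then some element of $A(\phi)$ has $j$-th coordinate $1$,
contrary to (1). So $\one_{G_\xi}(\vec e_j)=1-\xi_j$.

Take the measure $\sigma$ constructed for $G_\xi$, and let $S_\xi$ be the shift
of the Gaussian process in (F.4). Let $u,v$ be finite real linear combinations
of the $X_m$. By \eqref{eq:fourier},
$\E[u\,(v\circ S_\xi^{\phi_j(n_k)})]\to(1-\xi_j)\E[uv]$. Therefore
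\[
\E\big[e^{iu}\,(e^{iv}\circ S_\xi^{\phi_j(n_k)})\big]
\longrightarrow
\exp\Big(-\tfrac12\E u^2-\tfrac12\E v^2-(1-\xi_j)\E[uv]\Big).
\]
The limit is $\E[e^{iu}e^{iv}]$ if $\xi_j=0$, and $\E[e^{iu}]\,\E[e^{iv}]$ if
$\xi_j=1$. The functions $e^{iu}$ span a dense subspace of $L^2$, so $S_\xi$ is
$\xi$-mixing along $(n_k)$.

By Remark~\ref{rem:strict}, $X_m-X_0$ has positive variance for $m\neq0$. It is
therefore almost surely non-zero, and so $S_\xi$ is aperiodic. The underlying
measure is non-atomic because $X_0$ is non-degenerate. By (F.3) and (F.2), we
may replace $S_\xi$ by an isomorphic copy lying in $V$.

\step{Convex combinations.} Put
$w_\xi=\prod_{j:\,\xi_j=1}\lambda_j\prod_{j:\,\xi_j=0}(1-\lambda_j)$, so that
$\sum_\xi w_\xi=1$ and $\sum_\xi w_\xi\xi=\vec\lambda$. The map
$(\xi,x)\mapsto(\xi,S_\xi x)$ preserves $w\times\mu$ on
$\{0,1\}^\ell\times[0,1]$. By (F.3), applied to each $I\in\mathcal D_N$, we can
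identify this space with $([0,1],\mu)$ so that $\{0,1\}^\ell\times I$
corresponds to $I$. The resulting $T\in\Aut$ satisfies
\[
\mu(I\cap T^{-t}J)=\sum_\xi w_\xi\,\mu(I\cap S_\xi^{-t}J)
\qquad(I,J\in\mathcal D_N,\ t\in\Z).
\]
Taking $t=1$ shows that $T\in V$. Taking $t=\phi_j(n_k)$ shows that
$\Delta_{N,n_k}(T,\vec\lambda)\to0$.
\end{proof}

\subsection{The proof of the equivalences}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
\step{(1)$\implies$(2).} We have
\[
\mathcal G_{\vec\lambda}=\bigcap_{N\in\N}\ \bigcup_{n>N}
\{T\mid\Delta_{N,n}(T,\vec\lambda)<1/N\}.
\]
Each union is open, and it is dense by Lemma~\ref{lem:dense}. Baire's theorem
gives (2).

\step{(1)$\implies$(3).} Fix a complete compatible metric on $\Aut$. Write the
set of weakly mixing transformations as $\bigcap_sO_s$, with each $O_s$ open
and dense. We construct indices $k_1<k_2<\cdots$ and finite families
$\mathcal V_s$ of non-empty open sets, starting from $\mathcal V_0=\{\Aut\}$.

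Given $\mathcal V_{s-1}$, consider the finitely many pairs $(V,\eta)$ with
$V\in\mathcal V_{s-1}$ and $\eta\in\{0,\frac1s,\dots,1\}^\ell$. Apply
Lemma~\ref{lem:dense} to $\eta$, $N=s$, and $V\cap O_s$ for each pair. For one
sufficiently large $k_s$, we obtain for each pair a non-empty open set $V_\eta$
such that
\[
\operatorname{diam}V_\eta<1/s,\qquad
\overline{V_\eta}\subseteq V\cap O_s,\qquad
\Delta_{s,n_{k_s}}(\,\cdot\,,\eta)<1/s\ \text{ on }V_\eta.
\]
Let $\mathcal V_s$ consist of these sets.

Now let $\vec\lambda\in[0,1]^\ell$. At each stage $s$, choose $\eta$ within
$1/s$ of $\vec\lambda$ and pass from the current set $V$ to $V_\eta$. The
resulting nested sets have a common point $T_{\vec\lambda}$. It is weakly
mixing and satisfies $\Delta_{s,n_{k_s}}(T_{\vec\lambda},\vec\lambda)<3/s$ for
all $s$. So it is $\vec\lambda$-mixing along $(n_{k_s})_{s\in\N}$, a sequence
which does not depend on $\vec\lambda$.

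\step{Each of (2) and (3) implies (1).} In either case, every
$\mathcal G_{\vec\lambda}$ contains a weakly mixing transformation; for (2),
use (F.2) and Baire's theorem. Recall that unitary operators converging weakly
to $\Id$ converge strongly, and hence so do their inverses and finite products.

Suppose that $a\cdot\phi(n)\to b\in\Z$. A weakly mixing
$T\in\mathcal G_{\vec0}$ has $T^{\phi_j(n)}\to\Id$ for all $j$ along some
sequence of $n$ tending to infinity. So $T^b=\Id$, which forces $b=0$. Thus
$|a\cdot\phi(n)|\to\infty$ whenever $a\notin A(\phi)$.

Suppose next that $a\in A(\phi)$ and $a_j=\pm1$. Then
$\phi_j(n)=\mp\sum_{i\neq j}a_i\phi_i(n)$ for large $n$. Take
$T\in\mathcal G_{\vec e_j}$. Along the corresponding sequence,
$T^{\phi_i(n)}\to\Id$ for $i\neq j$, and therefore $T^{\phi_j(n)}\to\Id$ as
well. This contradicts mixing along $\phi_j$, so no such $a$ exists. In
particular $\vec e_j\notin A(\phi)$, whence $|\phi_j(n)|\to\infty$ for each
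$j$. This proves (1).
\end{proof}

\end{document}
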